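\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The viscoacoustic memory kernel in the optimal region]{Recovery of the viscoacoustic memory kernel in the optimal spacetime region for generic media}
\author{Claude}
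\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the viscoacoustic wave equation in dimension $n\ge2$, with an unknown sound speed and an unknown memory kernel $G(x,t)$ in the principal part. Sources and receivers lie in an arbitrary open set $U$ outside the unknown body, and operate for a finite time $T$. We first prove, for all smooth media and without geometric assumptions, that if $T>T_0$ these data determine the sound speed, and the kernel for $t\le T-T_0$. Here $T_0$ is independent of $T$ and $G$. We then find exactly what the data determine when one of the two media being compared lies in a dense $G_\delta$ set, which contains all media that are analytic in space. The kernel is determined in the region $t+2d(x,U)<T$, where $d$ is the travel time, and it may be changed freely outside this region.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

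This article is about recovering a medium with memory from waves that are produced and recorded in a small open set during a finite time.

Let $n\ge2$ and $T>0$. A \emph{medium} is a pair $m=(c,G)$ of real functions $c\in C_b^\infty(\R^n)$ and $G\in C_b^\infty(\R^n\times[0,T])$ with $\inf c>0$. The subscript means that all derivatives are bounded. We give the set $\mathcal M$ of media the topology of uniform convergence of all derivatives, which makes it a Baire space. The pressure generated by a source $f$ solves
\begin{equation}\label{eq:P}
Pu:=\p_t^2u-\nabla\cdot(c\nabla u)+\int_0^t\nabla\cdot\big(G(x,t-s)\nabla u(x,s)\big)\,ds=f,\qquad u|_{t<0}=0 .
\end{equation}
Travel times are measured by the distance $d$ of the metric $c^{-1}dx^2$.

The unknown body is a bounded open set $\Omega$ whose exterior $\Omega_e:=\R^n\setminus\ol\Omega$ is connected. Measurements are made in a nonempty open set $U\subset\Omega_e$, and are described by the source-to-solution map
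\[
\mathcal S:f\mapsto u|_{U\times(0,T)},\qquad f\in C_c^\infty(U\times(0,T)).
\]
To be affected by the value $G(x,t)$, a wave must travel from $U$ to $x$, be remembered there for a time $t$, and travel back. So $\mathcal S$ depends on $G$ only through its restriction to
\[
\mathcal D:=\{(x,t)\in\R^n\times[0,T]:\ t+2d(x,U)<T\}.
\]
This leads to the following question.

\emph{Does $\mathcal S$ determine $c$, and does it determine $G$ in all of $\mathcal D$?}

Covi, de Hoop and Salo \cite[Theorem 1.3]{CHS} proved that measurements all around $\Omega$ determine $c$ and the derivatives $\p_t^jG(\cdot,0)$, $j\ge0$. They assume that $\Omega$ is strictly convex, and moreover simple if $n=2$ or foliated by strictly convex hypersurfaces if $n\ge3$. This extends work of Romanov \cite{Rom} on simple metrics. Both proofs use high frequency expansions, which are unchanged if one adds to $G$ a function that is flat at $t=0$. For smooth kernels they therefore do not determine $G(x,t)$ at any $t>0$. We shall use exponentially small terms instead.

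\subsection{Main results}
We compare two media $m_j=(c_j,G_j)$, $j=1,2$, which agree for $x\notin\Omega$, and we write $\mathcal S_j$ for their source-to-solution maps. Let $N$ be a number such that
\begin{equation}\label{eq:N}
N^{-1}\le c_j\le N,\qquad |\nabla c_j|\le N .
\end{equation}
The first result holds for all media. Caustics and trapped geodesics are allowed.

\begin{Theorem}\label{thm:all}
There is $T_0>0$, depending only on $\Omega$, $U$ and $N$, with the following property. Let $T>T_0$, and let $m_1,m_2\in\mathcal M$ agree outside $\Omega$ and satisfy \eqref{eq:N}. If $\mathcal S_1=\mathcal S_2$, then
\[
c_1=c_2,\qquad G_1=G_2\ \text{ in }\R^n\times[0,T-T_0].
\]
\end{Theorem}

After a Laplace transform in time, the data give boundary measurements for a Schr\"odinger operator with potential of size $|\lambda|^2$, up to an error of order $e^{-T\Re\lambda}$. Complex geometrical optics solutions with parameter $k$ amplify this error by $e^{Ck}$. We remove the amplification by a maximum principle in $\lambda$. The main point is that the logarithm of a certain norm, taken over all solutions of a given growth, is almost subharmonic up to $|\lambda|\sim k$. The usual Neumann series for the solutions is available only for $|\lambda|\ll\sqrt k$.

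Our main result replaces the cylinder in Theorem \ref{thm:all} by the optimal region. We call a medium \emph{analytic in space} if there is a neighbourhood $Z$ of $\R^n$ in $\C^n$ such that $c$ and $G$ extend to continuous functions on $Z$ and $Z\times[0,T]$ which are holomorphic in $x$. Analyticity in time is not required.

\begin{Theorem}\label{thm:main}
For every $T>0$ there is a dense $G_\delta$ set $\mathcal G\subset\mathcal M$, independent of $\Omega$ and $U$ and containing all media that are analytic in space, with the following property. Let $m_1\in\mathcal G$, and let $m_2\in\mathcal M$ be any medium that agrees with $m_1$ outside $\Omega$. Assume one of the following:
\begin{enumerate}
\item[(i)] \eqref{eq:N} holds and $T>T_0$, where $T_0$ is as in Theorem \ref{thm:all};
\item[(ii)] $c_1=c_2$, and $G_1=G_2$ in $\R^n\times[0,t_0]$ for some $t_0>0$.
\end{enumerate}
Then
\[
\mathcal S_1=\mathcal S_2\quad\Longleftrightarrow\quad c_1=c_2\ \text{ and }\ G_1=G_2\text{ in }\mathcal D .
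\]
\end{Theorem}

The implication from right to left holds for all media and all $T$, so $\mathcal D$ cannot be enlarged. For the other implication we show that the first echo of a perturbation cannot cancel. Theorem \ref{thm:all} ensures that multiply scattered waves arrive strictly later than this echo, which makes the problem linear. The linear problem is solved for analytic media by a geometrical optics construction in two space variables, and then for generic media by Baire's theorem.

The strongest statement one could hope for is that, for \emph{all} media and \emph{all} $T$, the data determine $G$ in $\mathcal D$ and $c$ where $2d(x,U)<T$. We do not prove this. Our optimal result needs one of the media to be generic, and we do not claim that the threshold $T_0$ is optimal. In particular $T_0$ may exceed the time that geodesics need to cross $\Omega$, which is the time used in the proof in \cite{CHS}.

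As applications, we show in Section \ref{sec:app} that both theorems hold for the measurements in a bounded domain considered in \cite{CHS}, and we recover the extended Maxwell model in any geometry.

\subsection{Motivation and connection to the literature}
The kernel describes the relaxation of the material, and its Taylor series at $t=0$ describes only the onset of this process. Besides \cite{Rom,CHS}, the Taylor series is recovered by Grebnev and Stefanov \cite{GS} for weakly singular kernels. The reduction of memory problems to Calder\'on type problems by a transform in time goes back at least to Bukhgeim and Dyatlov \cite{BD}; see also Janno \cite{Jan}. For memory terms of lower order, finite time intervals were considered by Dyatlov \cite{Dya}, and unique continuation by Bukhgeim, Dyatlov and Uhlmann \cite{BDU}. These are the closest precedents of Theorem \ref{thm:all}. Without memory, uniqueness in the optimal time follows from the boundary control method and Tataru's theorem \cite{Tat}, see \cite{KKL}. The recent solutions of the local Calder\'on problem \cite{OAI,CFKU,FK} use exact data at a fixed frequency, which a finite time interval does not directly provide.

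Several of our tools are adapted from other settings. Reading supports from exponential decay by the Phragm\'en--Lindel\"of principle is familiar from the local Borg--Marchenko theorem \cite{Sim,Ben}. A maximum principle in the frequency variables of complex geometrical optics solutions is the main tool of \cite{FK}. We use the solutions of Sylvester and Uhlmann \cite{SU} and Bukhgeim \cite{Buk}, and convexified weights as in \cite{KSU}. The subharmonicity argument is an elementary form of the curvature formula for a subbundle, as used by Berndtsson \cite{Ber}. Proposition \ref{prop:uc} is a version of Tataru's theorem for causal solutions. Proposition \ref{prop:echo} is in the spirit of the analytic support theorems of Boman and Quinto \cite{BQ}, and the amplitude estimate behind it follows the method of \cite[Section 9]{Sjo}. Passing from analytic to generic coefficients is a strategy of Stefanov and Uhlmann \cite{StU}.

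\subsection{Organization of the article}
Section \ref{sec:tools} studies first arrival times and constructs the special solutions. Section \ref{sec:direct} treats the direct problem. Theorems \ref{thm:all} and \ref{thm:main} are proved in Section \ref{sec:inverse}, and the applications are given in Section \ref{sec:app}. The Appendix contains the proof of a Carleman estimate.

\section{Propagation of delays and existence of special solutions}\label{sec:tools}

Norms without a subscript are $L^2$ norms, or operator norms on $L^2$, unless another space has been specified. Fix a medium, extend $G$ by zero for $t\notin[0,T]$, and put
\begin{gather*}
V:=\frac1c,\qquad \widehat G(x,\lambda):=\int_0^Te^{-\lambda t}G(x,t)\,dt,\qquad \kappa:=(c-\widehat G)^{1/2},\\
q:=\frac{\lambda^2}{\kappa^2}+\frac{\Delta\kappa}{\kappa},\qquad L:=-\Delta+q .
\end{gather*}
Integration by parts gives $\lambda\widehat G=O(1)$ and $\lambda\p_\lambda\widehat G=O(1/\Re\lambda)$ in every $C^r_b(\R^n)$ for $\Re\lambda\ge1$. Hence $\kappa^{\pm1}$ and $q$ are holomorphic in a half plane $\Pi=\{\Re\lambda>\lambda_0\}$ with $\lambda_0\ge1$, and there
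\begin{equation}\label{eq:liouville}
\lambda^2-\nabla\cdot(c-\widehat G)\nabla=\kappa L\kappa,\qquad q=\lambda^2V+O(|\lambda|)\ \text{ in every }C_b^r .
\end{equation}
We allow $\lambda_0$ to depend on the medium and enlarge it when needed. If $c$ satisfies \eqref{eq:N}, we may thus assume
\begin{equation}\label{eq:qbounds}
\norm{q}_{C^1}\le C_N|\lambda|^2,\qquad\norm{\p_\lambda q}_{L^\infty}\le C_N|\lambda|\qquad\text{in }\Pi,
\end{equation}
where $C_N$ does not depend on $G$ or $T$. By \eqref{eq:liouville}, for large $\lambda_0$ we also have
\[
\Re\big(\bar\lambda(Lu,u)\big)\ge\Re\lambda\,\big(\norm{\nabla u}^2+|\lambda|^2(Vu,u)\big)-C|\lambda|^2\norm u^2\ge\norm{\nabla u}^2+|\lambda|^2\norm u^2 .
\]
By the Lax--Milgram lemma, $R(\lambda):=L(\lambda)^{-1}$ exists and is holomorphic in $\Pi$, with $\norm R\le1$. It is its own transpose for the bilinear pairing. By elliptic regularity, its norm from $H^{r}$ to $H^{r+2}$ grows at most polynomially in $|\lambda|$ for every integer $r\ge-1$. The number $\lambda_0$ can be chosen locally uniformly in $\mathcal M$, and $R(\lambda)$ depends continuously on the medium in the operator norm.

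\subsection{Delays}
Let $w(\lambda)$ be defined for large real $\lambda$, with values in a Banach space $X$, and of at most polynomial growth. Its \emph{delay} is
\[
\tau(w):=\sup\{s:\ \norm{w(\lambda)}_X=O(e^{-s\lambda})\text{ as }\lambda\to+\infty\}\in[0,\infty].
\]
If $X$ is a space of functions, the \emph{local delay} is $\tau_w(x):=\sup_O\tau(w|_O)$, where $O$ runs over the balls containing $x$. It is lower semicontinuous. We call $w$ \emph{causal} if it is holomorphic in some half plane $\Re\lambda>\lambda_0\ge1$ and satisfies $\norm{w(\lambda)}_X\le C|\lambda|^\nu$ there, for some integer $\nu\ge0$.

\begin{Lemma}\label{lem:delay}
Let $w$ be causal, with constants $\lambda_0,C,\nu$. For every finite $s\in[0,\tau(w)]$,
\begin{equation}\label{eq:PL}
\norm{w(\lambda)}_X\le C|\lambda|^\nu e^{-s(\Re\lambda-\lambda_0)},\qquad\Re\lambda>\lambda_0 .
\end{equation}
Moreover, $\tau(w)$ is the infimum of the support of the inverse Laplace transform of $w$.
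\end{Lemma}

\begin{proof}
Let $0<s<\tau(w)$. The function $\lambda^{-\nu}e^{s(\lambda-\lambda_0)}w$ is of exponential type, is bounded on the real ray, and has upper limit at most $C$ in norm on $\Re\lambda=\lambda_0$. By the Phragm\'en--Lindel\"of principle it is bounded in both quadrants, and hence it is bounded by $C$. This gives \eqref{eq:PL}, the endpoints following by continuity.

The inverse transform is $\p_t^{\nu+2}W$, where $W(t)=\frac1{2\pi i}\int e^{\lambda t}\lambda^{-\nu-2}w\,d\lambda$ is continuous and exponentially bounded. Moving the vertical contour to the right and using \eqref{eq:PL}, we get $W=0$ for $t<\tau(w)$. Conversely, if the inverse transform vanishes for $t<s$, then so does $W$, and $\tau(w)\ge s$.
\end{proof}

We shall use three consequences for causal $w$. First, $\tau(w)=\inf_\ell\tau(\ell(w))$ for any family of continuous linear functionals $\ell$ that separates the points of $X$. Second, and as a result, the delay is the same in all function spaces in which $w$ is causal. Third, the inverse transform vanishes for $t<\tau_w(x)$, so that $\tau(w|_O)=\inf_O\tau_w$ for open $O$.

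The next lemma expresses finite speed of propagation. We call a family $\Psi(\lambda)\in C_c^\infty(\R^{2n})$, defined for large real $\lambda$, \emph{tempered} if it is supported in a fixed compact set and each of its derivatives is bounded by a power of $\lambda$.

\begin{Lemma}\label{lem:speed}
For measurable $O,O'\subset\R^n$ one has $\tau(\one_OR\one_{O'})\ge d(O,O')$. If $\Psi$ is tempered and $F=(R\otimes R)\Psi$, then, with delays measured in the supremum norm,
\begin{equation}\label{eq:speed2}
\tau_F(x,y)\ge\inf_{x',y'}\big(\tau_\Psi(x',y')+d(x,x')+d(y,y')\big).
\end{equation}
\end{Lemma}

\begin{proof}
The function $\psi=\min(d(\cdot,O'),d(O,O'))$ is bounded and satisfies $|\nabla\psi|^2\le V$ almost everywhere. By \eqref{eq:liouville} there is $C$ such that $q-\alpha^2V\ge1$ for large real $\lambda$, where $\alpha=\lambda-C$. For $u\in H^2$ and $v=e^{\alpha\psi}u$ we obtain
\[
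\Re(e^{\alpha\psi}Lu,v)=\norm{\nabla v}^2+((q-\alpha^2|\nabla\psi|^2)v,v)\ge\norm v^2 .
\]
Thus $\norm{e^{\alpha\psi}Re^{-\alpha\psi}}\le1$, which is the first claim. Cutting the support of $\Psi$ into finitely many small products gives \eqref{eq:speed2} with $F$ measured in $L^2$. Every Sobolev norm of $F$ grows at most polynomially. Interpolation with a Sobolev norm of high order gives the same bound in the supremum norm, with an arbitrarily small loss in the exponent.
\end{proof}

Delays also propagate by unique continuation.

\begin{Proposition}\label{prop:uc}
Let $V\in C_b^\infty(\R^n)$ with $\inf V>0$, and let $L=-\Delta+q$, where $q$ is any causal family with $q=\lambda^2V+O(|\lambda|)$ in $L^\infty$. Let $w$ be causal with values in $H^2(\R^n)$. Let $\alpha\ge1$, and let $\Theta:\R^n\to\R$ be $\alpha$-Lipschitz for the metric $Vdx^2$. If $\tau_{Lw}\ge\Theta$ in an open set $Y$, then $\min(\tau_w,\Theta)$ is locally $\alpha$-Lipschitz in $Y$ for this metric.
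\end{Proposition}

\begin{proof}
We first show that there is no smooth real function $\psi$, defined near a point $x_0$, with
\begin{equation}\label{eq:touch}
\psi\le\tau_w,\qquad\psi(x_0)=\tau_w(x_0)<\tau_{Lw}(x_0),\qquad|\nabla\psi(x_0)|^2>V(x_0).
\end{equation}
Suppose that there is one.

\textbf{Step 1 (An estimate in $x$ and $\lambda$).} Write $\lambda=z/h$, with $z\in\C$ close to $1$ and $h>0$ small. For $0<\delta\le1$ put
\[
\varphi(x,z)=z\psi(x)-\delta\big(|x-x_0|^2+|z-1|^2\big),\qquad\omega=\nabla_x\varphi,
\]
and consider the following operators on $L^2(\R^n\times\C)$:
\begin{align*}
A&=h^2e^{\varphi/h}(-\Delta+\lambda^2V)e^{-\varphi/h}=-(h\nabla-\omega)^2+z^2V,\\
B&=he^{\varphi/h}\p_{\bar z}e^{-\varphi/h}=h\p_{\bar z}+\delta(z-1).
\end{align*}
We have $[B,B^*]=2\delta h$ and $[B^*,A]=-hA'$, where
\[
A':=\frac{\p A}{\p z}=h(2\nabla\psi\cdot\nabla+\Delta\psi)-2(\omega\cdot\nabla\psi-zV).
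\]
The first term of $A'$ is skew-symmetric. By \eqref{eq:touch} there is a neighbourhood $O$ of $(x_0,1)$, independent of $\delta$, in which $2\Re(\omega\cdot\nabla\psi-zV)\ge c_0>0$. For $u\in C_c^\infty(O)$ it follows that
\[
c_0h\norm u^2\le|([B^*,A]u,u)|\le\norm{Au}\norm{Bu}+\norm{A^*u}\norm{B^*u}.
\]
The commutator $[A,A^*]$ is $h$ times a second order operator in $h\nabla$ with uniformly bounded smooth coefficients, and $\norm{h\nabla u}\le C(\norm{Au}+\norm u)$. So $\norm{A^*u}\le C(\norm{Au}+h^{1/2}\norm u)$, with $C$ independent of $\delta$. Also $\norm{B^*u}^2=\norm{Bu}^2+2\delta h\norm u^2$. Therefore
\[
c_0h\norm u^2\le C\big(\norm{Au}+h^{1/2}\norm u\big)\big(\norm{Bu}+(\delta h)^{1/2}\norm u\big).
\]
Fixing $\delta$ small, we obtain
\begin{equation}\label{eq:subelliptic}
h\norm u^2\le C(\norm{Au}^2+\norm{Bu}^2).
\end{equation}

\textbf{Step 2 (Gain of delay).} Shrink $O$, cover it by finitely many small sets, and apply \eqref{eq:PL} on each. By \eqref{eq:touch}, the functions $e^{\lambda\psi}w$ and $e^{\lambda\psi}\nabla w$ are $O(e^{\eps/h})$ in $L^2(O)$ for every $\eps>0$, while $e^{\lambda\psi}Lw$ is $O(e^{-\eta/h})$ for some $\eta>0$. Let $\chi\in C_c^\infty(O)$ equal $1$ near $(x_0,1)$. By density, \eqref{eq:subelliptic} applies to $u=\chi e^{\varphi/h}w(x,z/h)$. The terms containing derivatives of $\chi$ are exponentially small because of the quadratic part of $\varphi$. Since $w$ is holomorphic and $h^2(q-\lambda^2V)=O(h)$, we get, after decreasing $\eta$,
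\[
\norm{Au}+\norm{Bu}\le Ch\norm u+Ce^{-\eta/h}.
\]
Hence $\norm u$ is exponentially small. So is the $L^2$ norm of $e^{\lambda\psi}w$ in a sufficiently small neighbourhood of $(x_0,1)$. The mean value property in $z$ gives the same at $z=1$, and thus $\tau_w(x_0)>\psi(x_0)$. This contradicts \eqref{eq:touch}.

\textbf{Step 3 (Lipschitz bound).} Let $\sigma=\min(\tau_w,\Theta)$, $x_1\in Y$ and $\alpha'>\alpha$. Let $\varrho$ be the distance from $x_1$ in the metric $Vdx^2$. Choose $r>0$, locally uniformly in $x_1$, such that $\{\varrho\le2r\}$ is a normal ball contained in $Y$. Take a smooth nondecreasing function $\beta$ on $[0,2r)$ which vanishes on $[0,r]$ and tends to infinity at $2r$. The function $\sigma+\alpha'\varrho+\beta(\varrho)$ attains its minimum at some $x_0$.

If $x_0\ne x_1$, then a smooth function $\psi=\mathrm{const}-\alpha'\varrho-\beta(\varrho)$, whose gradient has length at least $\alpha'$ in this metric, touches $\sigma$ from below at $x_0$. This is impossible if $\sigma(x_0)=\Theta(x_0)$, since $\Theta$ is $\alpha$-Lipschitz. If $\sigma(x_0)<\Theta(x_0)$, it gives \eqref{eq:touch}. So $x_0=x_1$, and $\sigma(x_1)\le\sigma+\alpha'\varrho$ where $\varrho\le r$. Let $\alpha'\to\alpha$.
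\end{proof}

\subsection{Complex geometrical optics}
Fix an open ball $B\subset\R^n$. If $n\ge3$, a \emph{phase} is a function $\phi(x)=x\cdot e$ with $|e|=1$. If $n=2$, we write $z=x_1+ix_2$, and a phase is a function $\phi=\pm\Re(z-z_0)^2$ with $z_0\in B$. For a large parameter $k$ we put
\[
D_\Lambda:=\{\lambda\in\Pi:|\lambda-\lambda_0|<\Lambda\},\qquad E(\Lambda):=k^{1/8}+\Lambda(\Lambda/k)^{3/4}.
\]
The following estimate is proved in the Appendix.

\begin{Lemma}\label{lem:carleman}
Assume \eqref{eq:qbounds}. There are $\delta\in(0,1/2)$ and $C$, depending only on $B$ and $N$, with the following property. For every phase $\phi$, all large $k$ and all $\Lambda\in[k^{1/4},\delta k]$, there is a real function $\Phi\in C(\ol B)$ with $|\Phi-k\phi|\le CE(\Lambda)$ and
\begin{equation}\label{eq:carleman}
k^{1/2}\Lambda\norm{e^\Phi v}\le C\norm{e^\Phi L(\lambda)v},\qquad v\in C_c^\infty(B),\quad\lambda\in D_\Lambda .
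\end{equation}
\end{Lemma}

For small $|\lambda|$ we use the classical solutions of \cite{SU,Buk}. An index $j$ on $\kappa$, $q$, $L$ or $R$ refers to the medium $m_j$.

\begin{Lemma}\label{lem:cgo}
Let $\ell(p)=\int pe^{-ix\cdot\xi}dx$ with $\xi\in\R^n$ if $n\ge3$, and let $\ell(p)=p(z_0)$ with $z_0\in B$ if $n=2$. There is a phase $\phi$ such that, for all large $k$ and for $\lambda\in\Pi$ with $|\lambda|<3k^{1/4}$, there are solutions $u_j\in L^2(B)$ of $L_ju_j=0$, holomorphic in $\lambda$, with $\norm{e^{-k\phi}u_1}+\norm{e^{k\phi}u_2}\le C$ and
\begin{equation}\label{eq:cgo}
\Big|\ell(p)-a_k\int pu_1u_2\,dx\Big|\le C|\lambda|^2k^{-2/3}\norm p_{C^4},\qquad p\in C_c^4(B).
\end{equation}
Here $a_k=1$ if $n\ge3$, and $a_k=2k/\pi$ if $n=2$.
\end{Lemma}

\begin{proof}
Let $n\ge3$. If $\zeta\in\C^n$, $\zeta\cdot\zeta=0$ and $|\zeta|\ge1$, then $\Delta+2\zeta\cdot\nabla$ has a right inverse on $L^2(B)$ of norm at most $C/|\zeta|$, see \cite{SU}. Choose orthonormal vectors $e,e'$ orthogonal to $\xi$, and put
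\[
\zeta_{1,2}=-\tfrac i2\xi\pm\big(ke+i(k^2-|\xi|^2/4)^{1/2}e'\big).
\]
A Neumann series gives solutions $u_j=e^{x\cdot\zeta_j}(1+r_j)$, holomorphic in $\lambda$, with $\norm{r_j}\le C|\lambda|^2/k$. The claim follows with $\phi=x\cdot e$.

Let $n=2$, and translate so that $z_0=0$. Put $e_k=\exp(k(z^2-\bar z^2))$, and let $\p^{-1},\bar\p^{-1}$ be the Cauchy transforms. Let $\chi\in C_c^\infty(\C)$ equal $1$ near $\ol B$, and put $\chi_k(z)=\chi(k^{1/2}z)$. For $g\in W^{1,3}$ supported in a fixed disc we write
\[
e_kg=\p(e_kg_1)+e_kg_2,\qquad g_1=\frac{(1-\chi_k)g}{2kz},\qquad g_2=\chi_kg-\p g_1 .
\]
Since $W^{1,3}\subset L^\infty$, H\"older's inequality gives $\norm{g_1}_{L^3}+\norm{g_2}_{L^{6/5}}\le Ck^{-5/6}\norm g_{W^{1,3}}$. As $\p^{-1}$ maps $L^{6/5}$ to $L^3$,
\begin{equation}\label{eq:osc}
\norm{\p^{-1}(e_kg)}_{L^3}+\Big|\int e_kg\,dx\Big|\le Ck^{-5/6}\norm g_{W^{1,3}} .
\end{equation}
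The operator $\bar\p^{-1}$ maps compactly supported $L^3$ functions to $W^{1,3}_{\mathrm{loc}}$. Hence the equation
\[
r_1=\tfrac14\bar\p^{-1}\big(\chi\bar e_k\,\p^{-1}(e_k\chi q_1(1+r_1))\big)
\]
is solved by a Neumann series in $W^{1,3}$ of a disc containing the support of $\chi$, and $\norm{r_1}_{W^{1,3}}\le C|\lambda|^2k^{-5/6}$. Then $u_1=e^{kz^2}(1+r_1)$ solves $L_1u_1=0$ in $B$. Interchanging $\p$ and $\bar\p$ gives $u_2=e^{-k\bar z^2}(1+r_2)$. By \eqref{eq:osc},
\[
\Big|\int e_kp\,(r_1+r_2+r_1r_2)\,dx\Big|\le C|\lambda|^2k^{-5/3}\norm p_{C^1}.
\]
Stationary phase gives $|a_k\int e_kp\,dx-p(0)|\le Ck^{-1}\norm p_{C^4}$. This proves the claim with $\phi=\Re z^2$.
\end{proof}

\subsection{Geometrical optics in two space variables}
In an analytic medium we can superpose products of two waves from $U$ so as to obtain a prescribed amplitude, up to an exponentially small error. In this subsection $\lambda$ is real.

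\begin{Proposition}\label{prop:wkb}
Let the medium be analytic in space. Let $U$ be open, $a_1,a_2\in U$ and $x_0\notin U$. Assume that $x_0$ is not a cut point of $a_1$ or $a_2$, and that the minimizing geodesics from $a_1$ and $a_2$ reach $x_0$ with linearly independent velocities. Put $\psi=d(a_1,\cdot)+d(a_2,\cdot)$. There are $\eps>0$ and a ball $O\ni x_0$ with the following property. For every $\xi\in\R^n$ there is a tempered family $\Psi_0$, supported in a compact subset of $U\times U$, such that $v(x):=((R\otimes R)\Psi_0)(x,x)$ satisfies, in the supremum norm,
\[
\tau_v\ge\psi\ \text{ in }\R^n,\qquad v=e^{-\lambda\psi}\big(e^{ix\cdot\xi}+O(e^{-\eps\lambda})\big)\ \text{ in }O .
\]
\end{Proposition}

\begin{proof}
\textbf{Step 1 (Set-up).} Let $[a_j,x_0]$ denote the minimizing geodesic. Choose $a_j'\ne a_j$ on it with $[a_j,a_j']\subset U$, and put $\Gamma_j=[a_j',x_0]$. Near $\Gamma_j$ we have real analytic polar coordinates $(\psi_j,\theta_j)$, where $\psi_j=d(a_j,\cdot)$, $\theta_j\in\R^{n-1}$ and $\theta_j=0$ on $\Gamma_j$. In these coordinates $\nabla\psi_j\cdot\nabla=V\p_{\psi_j}$, and $|\nabla\psi_j|^2=V$. Let $b_j$ solve
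\[
2V\p_{\psi_j}b_j+\big(\Delta\psi_j+\lambda^{-1}(q-\lambda^2V)\big)b_j=0,\qquad b_j=1\ \text{ where }\psi_j=\psi_j(x_0).
\]
Then
\[
L(e^{-\lambda\psi_j}b_jA)=2\lambda Ve^{-\lambda\psi_j}b_j\,(\p_{\psi_j}-\lambda^{-1}M_j)A,\qquad M_jA:=\frac{\Delta(b_jA)}{2Vb_j}.
\]
We have $\widehat G=O(1/\lambda)$ in a complex neighbourhood of $\Gamma_j$. So $b_j^{\pm1}$ and the coefficients of $M_j$ are holomorphic in a fixed complex neighbourhood of $\Gamma_j$, and bounded uniformly in $\lambda$. We let objects with index $1$ act in $x$, and those with index $2$ in $y$.

Since the two velocities are independent, $x\mapsto(\theta_1(x),\theta_2(x))$ is an immersion at $x_0$. Let $\pi$ be an analytic left inverse, defined near $0\in\R^{2n-2}$. Near $\Gamma_1\times\Gamma_2$ we use the coordinates
\[
\theta=(\theta_1(x),\theta_2(y)),\qquad s_1=\psi_1(x)-\psi_1(\pi(\theta)),\qquad s_2=\psi_2(y)-\psi_2(\pi(\theta)).
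\]
Then $\p_{\psi_j}=\p_{s_j}$, and the diagonal near $(x_0,x_0)$ lies in $\{s=0\}$. Also $\Gamma_1\times\Gamma_2=I\times\{0\}$, where $I\subset\R^2$ is a rectangle with a vertex at $0$.

\textbf{Step 2 (Transport equations).} Let $|\cdot|_*$ be the Minkowski functional of a thin bounded convex neighbourhood of $I$ in $\C^2$. Put $\varrho(s,\theta)=1-|s|_*-|\theta|/r$, with $r$ small. We arrange that all functions above are holomorphic and bounded in the convex set $\{\varrho>0\}\subset\C^{2n}$. There we define
\[
A_0=\Big(\frac{e^{ix\cdot\xi}}{b_1(x)b_2(x)}\Big)\Big|_{x=\pi(\theta)},\qquad A_l(s,\theta)=\sum_{j=1}^2\int_0^1s_j\,(M_jA_{l-1})(ts,\theta)\,dt\quad(l\ge1).
\]
With $A_{-1}=0$ we have $\p_{s_j}A_l=M_jA_{l-1}$ for $j=1,2$. Indeed, operators with different indices commute. By induction $\p_{s_2}M_1A_{l-1}=M_1M_2A_{l-2}=\p_{s_1}M_2A_{l-1}$, so the form integrated above is closed.

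We claim that
\begin{equation}\label{eq:analytic-symbol}
|A_l|\le C_\xi\,(C_0l/\varrho)^l,
\end{equation}
where $C_\xi$ is a bound for $A_0$ and $C_0$ is independent of $\xi$, $l$ and $\lambda$. Assume this for $l-1$. Since $\varrho$ is Lipschitz, Cauchy's estimates on a polydisc of radius comparable to $\varrho/(l+1)$ give
\[
|M_jA_{l-1}|\le CC_\xi\,l^2(C_0l)^{l-1}\varrho^{-l-1}.
\]
Moreover $|s|\le C|s|_*$ and $\int_0^1|s|_*\,\varrho(ts,\theta)^{-l-1}dt\le l^{-1}\varrho(s,\theta)^{-l}$. This proves \eqref{eq:analytic-symbol} if $C_0$ is large.

Choose $\varrho_0>0$ with $\varrho>2\varrho_0$ on $I\times\{0\}$. Let $l_\lambda$ be the integer part of $\varrho_0\lambda/(eC_0)$, and put $A=\sum_{l\le l_\lambda}\lambda^{-l}A_l$. Where $\varrho\ge\varrho_0$, the $l$th term is at most $C_\xi e^{-l}$. Also $(\p_{s_j}-\lambda^{-1}M_j)A=-\lambda^{-l_\lambda-1}M_jA_{l_\lambda}$. Put
\[
\Sigma(x,y)=\psi_1(x)+\psi_2(y),\qquad F=e^{-\lambda\Sigma}\,b_1(x)b_2(y)A .
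\]
By Cauchy's estimates there are real neighbourhoods $O_j$ of $\Gamma_j$ and $\eps>0$, all independent of $\xi$, such that the following holds in $O_1\times O_2$. Every derivative of $e^{\lambda\Sigma}F$ is bounded, and every derivative of $e^{\lambda\Sigma}L_xF$ and $e^{\lambda\Sigma}L_yF$ is $O(e^{-\eps\lambda})$. Since $A=A_0$ for $s=0$, we have $F(x,x)=e^{-\lambda\psi(x)}e^{ix\cdot\xi}$ near $x_0$.

\textbf{Step 3 (Sources in $U$).} Let $\chi_j\in C_c^\infty(O_j)$ equal $1$ near $\Gamma_j$, and let $\chi\in C_c^\infty(U)$ equal $1$ near both arcs $[a_j,a_j']$. Define the tempered families
\[
\Psi=L_xL_y\big(\chi_1(x)\chi_2(y)F\big),\qquad\Psi_0=\chi(x)\chi(y)\Psi,\qquad\Psi_1=\Psi-\Psi_0 .
\]
Their local delays are at least $\Sigma$. Thus \eqref{eq:speed2} and the triangle inequality give $\tau_v\ge\psi$.

We have $\tau_{\Psi_1}\ge\Sigma+\eps$ in a fixed neighbourhood of $[a_1,x_0]\times[a_2,x_0]$. Indeed, $\Psi=L_y(\chi_2L_xF)$ for $x$ near $\Gamma_1$, and similarly for $y$ near $\Gamma_2$, while $\Psi_1=0$ near $[a_1,a_1']\times[a_2,a_2']$. The minimizing geodesics are unique, so outside this neighbourhood $\Sigma(x,y)+d(x,x_0)+d(y,x_0)$ exceeds $\psi(x_0)$ by a fixed amount. We decrease $\eps$ and apply \eqref{eq:speed2}. It shows that $((R\otimes R)\Psi_1)(x,x)=O(e^{-\lambda(\psi(x)+\eps)})$ in a ball $O\ni x_0$, with $O$ and $\eps$ independent of $\xi$. Since $(R\otimes R)\Psi=\chi_1\chi_2F$, the proof is complete.
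\end{proof}

\section{Well-posedness of the direct problem and source-to-solution map}\label{sec:direct}

By a solution of \eqref{eq:P} we mean a function $u\in L^2((0,T);H^1(\R^n))$ whose extension by zero to $t<0$ satisfies $Pu=f$ for $t<T$ in the sense of distributions.

\begin{Proposition}\label{prop:direct}
For $f\in C_c^\infty(\R^n\times(0,T))$ the problem \eqref{eq:P} has a unique solution. It is smooth and vanishes near $t=0$. If two media agree in $U$, then $\mathcal S_1=\mathcal S_2$ if and only if
\begin{equation}\label{eq:data}
\tau\big(\one_U(R_1-R_2)\one_U\big)\ge T .
\end{equation}
\end{Proposition}

\begin{proof}
The causal family $\kappa^{-1}R\kappa^{-1}\widehat f$ has positive delay, and decays faster than any power of $|\lambda|$ in every $H^r$. By \eqref{eq:liouville}, its inverse Laplace transform is a solution with the stated properties. Let $u$ be a solution with $f=0$, and extend it by zero also for $t>T$. Then $Pu$ is an $H^{-1}$-valued distribution supported in $[T,2T]$. So $\widehat u=\kappa^{-1}R\kappa^{-1}\widehat{Pu}$ has delay at least $T$, and $u=0$.

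The map $\mathcal S_1-\mathcal S_2$ is convolution in time with the inverse Laplace transform of $\kappa_1^{-1}\one_U(R_1-R_2)\one_U\kappa_1^{-1}$. It is zero exactly when this distribution vanishes for $t<T$. As $\kappa_1^{\pm1}$ are bounded, Lemma \ref{lem:delay} gives \eqref{eq:data}.
\end{proof}

\section{Inverse problem}\label{sec:inverse}

For two media that agree outside $\Omega$, put
\[
p:=q_2-q_1,\qquad b:=\kappa_2-\kappa_1 .
\]
These families are causal in every $C_b^r$ and are supported in $\ol\Omega$. We have
\begin{equation}\label{eq:born}
R_1-R_2=R_1pR_2=R_1pR_1-R_1pR_2pR_1 .
\end{equation}
Subtracting the identities $L_j\kappa_j=\lambda^2/\kappa_j$ gives
\begin{equation}\label{eq:b}
(-\Delta+\widetilde q\,)b=-\kappa_2p,\qquad\widetilde q:=q_1+\frac{\lambda^2}{\kappa_1\kappa_2}.
\end{equation}
If $c_1=c_2$, then
\begin{equation}\label{eq:bG}
\widetilde q=2\lambda^2V+O(|\lambda|),\qquad\widehat G_1-\widehat G_2=(\kappa_1+\kappa_2)b .
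\end{equation}

\subsection{Arbitrary media}

\begin{proof}[Proof of Theorem \ref{thm:all}]
\textbf{Step 1 (Data around $\Omega$).} Fix concentric balls with $\Omega\Subset B_0\Subset B$, and put $Y=B\setminus\ol{B_0}$. Since $\Omega_e$ is connected, there is $T_1=T_1(\Omega,U,N)$ such that every point of $Y$ is joined to $U$ by a path in $\Omega_e$ with travel time at most $T_1$. For $g\in L^2(U)$, the family $w=R_1pR_2g$ solves $L_1w=0$ in $\Omega_e$, and $\tau_w\ge T$ in $U$ by \eqref{eq:data}. Proposition \ref{prop:uc}, with $\Theta=T$ and $\alpha=1$, gives $\tau_w\ge T-T_1$ in $Y$. Hence $\one_Y(R_1-R_2)\one_U$ and its transpose have delay at least $T-T_1$. Repeating the argument with $g\in L^2(Y)$, we get
\[
\tau\big(\one_YR_1pR_2\one_Y\big)\ge T':=T-2T_1 .
\]
We will choose $T_0>2T_1$, so that $T'>0$.

Let $u_j\in L^2(B)$ solve $L_ju_j=0$, and let $\chi\in C_c^\infty(B)$ equal $1$ near $\ol{B_0}$. Then $g_j=L_j(\chi u_j)$ is supported in $Y$, and $\norm{g_j}\le C|\lambda|\norm{u_j}$ by Caccioppoli's inequality. Since $\int pu_1u_2\,dx=\int g_1\,R_1pR_2g_2\,dx$, the bound \eqref{eq:PL} gives
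\begin{equation}\label{eq:alessandrini}
\Big|\int pu_1u_2\,dx\Big|\le C|\lambda|^2e^{-T'(\Re\lambda-\lambda_0)}\norm{u_1}\norm{u_2},\qquad\lambda\in\Pi .
\end{equation}
Fix a functional $\ell$ and its phase $\phi$ as in Lemma \ref{lem:cgo}. For large $k$ define
\[
Q(\lambda):=\sup\Big\{\Big|\int pu_1u_2\,dx\Big|:\ L_j(\lambda)u_j=0\text{ in }B,\ \norm{e^{-k\phi}u_1}\le1,\ \norm{e^{k\phi}u_2}\le1\Big\}.
\]
We have both $Q\le\norm p_{L^\infty}$ and \eqref{eq:alessandrini}. So for a suitable constant $C$, and $C_1=2\sup_B|\phi|$,
\begin{equation}\label{eq:twobounds}
\sigma(\lambda):=\log\frac{Q(\lambda)}{Ck^2}\le\min\big(0,\ C_1k-T'(\Re\lambda-\lambda_0)\big),\qquad\lambda\in D_{\delta k}.
\end{equation}

\textbf{Step 2 (Almost subharmonicity).} We claim that for $k^{1/4}\le\Lambda\le\delta k$ there is a subharmonic function $\sigma_\Lambda$ on $D_\Lambda$, possibly identically $-\infty$, with
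\begin{equation}\label{eq:almost}
\sigma-C_2E(\Lambda)\le\sigma_\Lambda\le\sigma+C_2E(\Lambda),
\end{equation}
where $C_2$ depends only on $B$ and $N$.

Let $\Phi_1,\Phi_2$ be the weights of Lemma \ref{lem:carleman} for the phases $\phi,-\phi$ and the operators $L_1,L_2$. Let $X_j=L^2(B,e^{-2\Phi_j}dx)$, and define $Q_\Lambda$ like $Q$, using the norms of $X_1$ and $X_2$. The two quantities differ by a factor at most $e^{CE(\Lambda)}$.

Fix $\lambda_1\in D_\Lambda$. By \eqref{eq:carleman} and the Hahn--Banach theorem, $L_j(\lambda_1)u=g$ has a solution in $X_j$ for every $g\in X_j$. The solution of least norm defines a linear operator $Z_j$ on $X_j$. Its norm is at most $Ck^{-1/2}\Lambda^{-1}$, and its range is orthogonal to the kernel of $L_j(\lambda_1)$. Given a unit vector $u_j$ in this kernel, put
\[
u_j(\lambda)=\big(I+Z_j(q_j(\lambda)-q_j(\lambda_1))\big)^{-1}u_j,\qquad\lambda\in D_\Lambda,\quad|\lambda-\lambda_1|<1 .
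\]
By \eqref{eq:qbounds} this is well defined and holomorphic for large $k$, and $\norm{u_j(\lambda)-u_j}_{X_j}\le Ck^{-1/2}|\lambda-\lambda_1|$. It solves $L_j(\lambda)u_j(\lambda)=0$. As $\lambda$ and $\lambda_1$ can be interchanged, it follows that $Q_\Lambda$ is continuous. Since $u_j(\lambda)-u_j$ is orthogonal to $u_j$,
\[
\norm{u_j(\lambda)}_{X_j}^2\le1+C|\lambda-\lambda_1|^2/k .
\]
Consequently
\[
\log Q_\Lambda(\lambda)\ge\log\Big|\int p(\lambda)u_1(\lambda)u_2(\lambda)\,dx\Big|-C|\lambda-\lambda_1|^2/k .
\]
The integral is holomorphic in $\lambda$. Average over a small circle $|\lambda-\lambda_1|=r$, and take the supremum over $u_1$ and $u_2$. This shows that the mean of $\log Q_\Lambda$ over the circle is at least $\log Q_\Lambda(\lambda_1)-Cr^2/k$. So $\log Q_\Lambda+C|\lambda-\lambda_0|^2/k$ is subharmonic. Since $\Lambda^2/k\le E(\Lambda)$, the claim follows.

\textbf{Step 3 (Maximum principle on dyadic half discs).} Put $\Lambda_i=2^{-i}\delta k$ for $0\le i\le J$, where $k^{1/4}\le\Lambda_J<2k^{1/4}$. Write $D_i=D_{\Lambda_i}$ and $E_i=C_2E(\Lambda_i)$. Let $\omega_i$ be the bounded harmonic function on $D_i$ that equals $1$ on the arc and $0$ on the diameter. Define
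\[
H_0=-T'(\Re\lambda-\lambda_0)+C_1k\,\omega_0,\qquad H_i=H_{i-1}+2E_{i-1}\omega_i .
\]
Each $H_i$ is bounded and harmonic on $D_i$, and vanishes on the diameter.

We show by induction that $\sigma\le H_i+2E_i$ in $D_i$. The upper limit of $\sigma-H_i$ is at most $0$ at every boundary point of $D_i$ other than the two corners. On the diameter this holds because $\sigma\le0$. On the arc it follows from \eqref{eq:twobounds} if $i=0$, and from the induction hypothesis if $i\ge1$. The function $\sigma_{\Lambda_i}-H_i$ is subharmonic and bounded above, so \eqref{eq:almost} and the maximum principle give $\sigma_{\Lambda_i}\le H_i+E_i$. Using \eqref{eq:almost} once more completes the induction.

For real $\lambda\in D_i$ we have $\omega_i(\lambda)=\frac4\pi\arctan\frac{\lambda-\lambda_0}{\Lambda_i}\le2(\lambda-\lambda_0)/\Lambda_i$. Moreover,
\[
\frac{C_1k}{\Lambda_0}+\sum_{i=1}^J\frac{2E_{i-1}}{\Lambda_i}\le\frac{C_1}\delta+C\big(k^{-1/8}+\delta^{3/4}\big).
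\]
Hence there is $T_0>2T_1$, depending only on $\Omega$, $U$ and $N$, such that
\[
H_J(\lambda)\le-(T-T_0)(\lambda-\lambda_0)\qquad\text{for real }\lambda\in D_J .
\]
In $D_J$ the solutions $u_j$ of Lemma \ref{lem:cgo} are available. For a suitable $C$, the function $\log|\int pu_1u_2\,dx|-\log(Ck^2)$ is subharmonic and at most $\sigma$. By the boundary estimate above, it is at most $H_J$. Therefore
\begin{equation}\label{eq:small}
\Big|\int pu_1u_2\,dx\Big|\le Ck^2e^{-(T-T_0)\lambda},\qquad\lambda_0<\lambda\le k^{1/4},
\end{equation}
with $C$ independent of $k$ and $\lambda$.

\textbf{Step 4 (Conclusion).} Let $\eta>0$, and take $k=e^{\eta\lambda}$ in \eqref{eq:small} and \eqref{eq:cgo}. This gives
\[
\tau(\ell(p))\ge\min\big(T-T_0-3\eta,\ \tau(p)+2\eta/3\big),
\]
where $\tau(p)$ is the delay in $C^4$. The functionals $\ell$ separate the functions supported in $\ol\Omega$. So by Lemma \ref{lem:delay} the same lower bound holds for $\tau(p)$ itself, which forces $\tau(p)\ge T-T_0-3\eta$. Thus $\tau(p)\ge T-T_0>0$.

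Since $p=\lambda^2(c_2^{-1}-c_1^{-1})+O(\lambda)$, we obtain $c_1=c_2$. For large real $\lambda$ we have $\widetilde q\ge1$, so \eqref{eq:b} gives $\norm b\le C\norm p$. By \eqref{eq:bG}, $\widehat G_1-\widehat G_2$ has delay at least $T-T_0$. This means that $G_1=G_2$ for $t\le T-T_0$.
\end{proof}

\subsection{The first echo}
In this subsection there is only one medium. A \emph{perturbation} is any causal family $p$ with values in the Lipschitz functions supported in a fixed compact set $K$. The operator $\one_URpR\one_U$ describes the waves scattered once by $p$.

\begin{Definition}
Let $\mathcal G\subset\mathcal M$ be the set of media for which
\begin{equation}\label{eq:echo}
\tau(\one_URpR\one_U)\le\inf_x\big(\tau_p(x)+2d(x,U)\big)
\end{equation}
holds for every perturbation $p$ and every nonempty open set $U$ disjoint from $K$.
\end{Definition}

\begin{Proposition}\label{prop:echo}
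Every medium that is analytic in space belongs to $\mathcal G$.
\end{Proposition}

\begin{proof}
Suppose that \eqref{eq:echo} fails, and let $S_0$ be its left side. For $a,a'\in U$ put
\[
t_{a,a'}(x):=\tau_p(x)+d(a,x)+d(a',x).
\]
This function is lower semicontinuous and is infinite outside $K$. So it attains its minimum, which depends continuously on $(a,a')$. By assumption, $\min t_{a,a}<S_0$ for some $a\in U$.

\textbf{Step 1 (A single reflection point).} We find $a_1,a_2\in U$ such that $t_{a_1,a_2}$ has a unique minimum point $x_0$, the minimum is less than $S_0$, and the hypotheses of Proposition \ref{prop:wkb} hold.

We use the following observation twice. Let $x_0$ minimize $t_{a,a'}$, and move $a$ and $a'$ by a small distance $r$ along minimizing geodesics towards $x_0$. The function drops by $2r$ at $x_0$, and by at most $2r$ elsewhere. So $x_0$ is still a minimum point, and at any minimum point $x$ of the new function both triangle inequalities are equalities. Shortest paths have no corners. Hence every minimizing geodesic from one of the new points to $x$ continues the geodesic along which that point was moved, and is minimizing already from the old point.

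Apply this first with $a'=a$ and a single geodesic $\Gamma$. We may then assume that every minimizing geodesic from $a$ to a minimum point of $t_{a,a}$ follows $\Gamma$. Let $e$ be a unit vector at $a$ orthogonal to $\Gamma$, and put $y_i=\exp_a(e/i)$. Let $x_i$ minimize $t_{a,y_i}$, and let $\Gamma_i,\Gamma_i'$ be minimizing geodesics from $a$ and $y_i$ to $x_i$. Along a subsequence, $x_i$ converges to a minimum point of $t_{a,a}$, and both geodesics converge to the same nontrivial segment of $\Gamma$. For large $i$ their final velocities are therefore not opposite. They are not equal either. Otherwise one geodesic would contain the other, and $\Gamma_i$ would leave $a$ in the direction $\pm e$.

Fix a large $i$ and put $x_0=x_i$. Move $a$ and $y_i$ slightly along $\Gamma_i$ and $\Gamma_i'$ to points $a_1,a_2\in U$. Then $x_0$ minimizes $t_{a_1,a_2}$, with a value less than $S_0$. It is not a cut point of $a_1$ or $a_2$, since the geodesics from $x_0$ remain minimizing beyond these points. Suppose that $x\ne x_0$ is another minimum point. By the observation, the prolongations of $\Gamma_i$ and $\Gamma_i'$ both contain a minimizing arc between $x$ and $x_0$. These arcs are different, because they are transversal at $x_0$. Replacing the first by the second gives a shortest path from $a$ that starts along $\Gamma_i$ and later leaves its prolongation. This is impossible.

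\textbf{Step 2 (The echo does not cancel).} Put $S=t_{a_1,a_2}(x_0)<S_0$, and take $\psi,O,\eps,\Psi_0,v$ from Proposition \ref{prop:wkb}. Expanding $\Psi_0$ in a Fourier series and multiplying by cutoffs, we can write $\Psi_0=\sum_lg_l\otimes g_l'$. Here $g_l,g_l'\in C_c^\infty(U)$, the series converges in $C_c^\infty$, and $\sum_l\norm{g_l}\norm{g_l'}$ grows at most polynomially in $\lambda$. Thus
\[
\int pv\,dx=\sum_l\int g_l\,RpRg_l'\,dx
\]
has delay at least $S_0$.

We decrease $\eps$, independently of $\xi$, so that $S+\eps\le S_0$ and $\tau_p+\psi\ge S+\eps$ on the compact set $K\setminus O$. The integral over $K\setminus O$ then has delay at least $S+\eps$. Since $\tau_p+\psi\ge S$ everywhere, so does the contribution of the error term of $v$ in $O$. Therefore
\[
\tau\Big(\int_Op\,e^{-\lambda\psi}e^{ix\cdot\xi}\,dx\Big)\ge S+\eps\qquad\text{for all }\xi\in\R^n .
\]
The family $pe^{-\lambda\psi}$ is causal in $L^2(O)$, and the Fourier transform is injective. By Lemma \ref{lem:delay} this family has delay at least $S+\eps$. Hence $\tau_p(x_0)+\psi(x_0)\ge S+\eps$, contrary to the definition of $S$.
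\end{proof}

\begin{Proposition}\label{prop:generic}
The set $\mathcal G$ is a dense $G_\delta$ subset of $\mathcal M$.
\end{Proposition}

\begin{proof}
Convolution in $x$ with Gaussians approximates every medium by media that are analytic in space. So $\mathcal G$ is dense by Proposition \ref{prop:echo}. We write its complement as a countable union of closed sets.

Let $U,O$ be open balls with rational centres and radii, let $i\ge1$ be an integer, and let $s,S>0$ and $\lambda_1>i$ be rational. Let $K$ be the set of points with $|x|\le i$ whose Euclidean distance from $U$ is at least $1/i$. Define $\mathcal F=\mathcal F(U,O,i,s,S,\lambda_1)$ to be the set of media for which there is a perturbation $p$, supported in $K$ and holomorphic with Lipschitz norm at most $1$ for $\Re\lambda>i$, such that
\begin{equation}\label{eq:bad}
\norm{p(\lambda_1)}_{L^\infty(O)}\ge2e^{-s(\lambda_1-i)},\qquad s+2\sup_Od(\cdot,U)\le S\le\tau(\one_URpR\one_U).
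\end{equation}
By \eqref{eq:PL}, the first inequality implies that $\tau_p(x)<s$ for some $x\in O$. So $\mathcal F$ is disjoint from $\mathcal G$.

Conversely, suppose that $\tau_p(x)+2d(x,U)<\tau(\one_URpR\one_U)$ for some $p$, $U$ and $x$. This remains true when $U$ is replaced by a suitable rational ball compactly contained in it. Multiplying $p$ by $C^{-1}\lambda^{-\nu}$ and taking $i$ large, we achieve the normalization. We choose $s>\tau_p(x)$, $O\ni x$ and $S$ so that the second condition in \eqref{eq:bad} holds. Since $\tau(p|_O)<s$, the first condition holds for some $\lambda_1$. Hence the sets $\mathcal F$ cover $\mathcal M\setminus\mathcal G$.

It remains to show that $\mathcal F$ is closed. Let $m^{(l)}\in\mathcal F$ converge to $m$, with perturbations $p^{(l)}$. By Cauchy's estimates and the Arzel\`a--Ascoli theorem, a subsequence of $p^{(l)}$ converges uniformly in $x$ and locally uniformly in $\lambda$. The limit $p$ is a perturbation with the same normalization. In a common half plane $\Re\lambda>\lambda_0\ge i$, the resolvents $R^{(l)}$ have norm at most $1$ and converge to $R$ for each $\lambda$. By \eqref{eq:PL},
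\[
\norm{\one_UR^{(l)}p^{(l)}R^{(l)}\one_U}\le e^{-S(\Re\lambda-\lambda_0)},
\]
and this passes to the limit. The distance functions converge locally uniformly. Thus \eqref{eq:bad} holds for $m$ and $p$.
\end{proof}

\subsection{The optimal region}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the set $\mathcal G$ of Propositions \ref{prop:echo} and \ref{prop:generic}, and return to $p=q_2-q_1$. By Theorem \ref{thm:all} in case (i), and by assumption in case (ii), each side of the equivalence implies $c_1=c_2$. So we may assume this. By \eqref{eq:bG}, $b$ and $\widehat G_1-\widehat G_2$ have the same local delay, and \eqref{eq:b} gives $\tau_p\ge\tau_b$. Put
\[
S:=\inf_x\big(\tau_p(x)+2d(x,U)\big).
\]
Cutting $\ol\Omega$ into small pieces and using Lemma \ref{lem:speed}, we find
\begin{equation}\label{eq:lower}
\tau(\one_UR_1pR_2\one_U)\ge S,\qquad\tau(pR_1\one_U)\ge\inf_x\big(\tau_p(x)+d(x,U)\big)\ge\frac{S+\tau(p)}2 .
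\end{equation}

Suppose that $G_1=G_2$ in $\mathcal D$. Then $\tau_p\ge\tau_b\ge T-2d(\cdot,U)$, so $S\ge T$. By \eqref{eq:born}, \eqref{eq:lower} and Proposition \ref{prop:direct}, we have $\mathcal S_1=\mathcal S_2$. Neither genericity nor (i) or (ii) was used here.

Suppose now that $\mathcal S_1=\mathcal S_2$. In both cases the kernels agree for small times, so $\tau(p)>0$. Assume that $S<T$. By \eqref{eq:lower} and transposition,
\[
\tau(\one_UR_1pR_2pR_1\one_U)\ge S+\tau(p)>S .
\]
Together with \eqref{eq:born} and \eqref{eq:data}, this gives $\tau(\one_UR_1pR_1\one_U)>S$, contrary to $m_1\in\mathcal G$. Hence $\tau_p\ge\Theta:=T-2d(\cdot,U)$.

It remains to pass from $p$ to the kernel. We apply Proposition \ref{prop:uc} to equation \eqref{eq:b} in $\R^n$. By \eqref{eq:bG} the relevant metric is $2Vdx^2$, for which $\Theta$ is $\sqrt2$-Lipschitz. It follows that $\min(\tau_b,\Theta)$ is $2$-Lipschitz with respect to $d$. This function equals $T$ in $U$, where $b=0$. Therefore $\tau_b\ge T-2d(\cdot,U)$, that is, $G_1=G_2$ in $\mathcal D$.
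\end{proof}

\section{Applications}\label{sec:app}

In \cite{CHS} the equation is posed in a smooth bounded domain $\Omega'\Supset\Omega$ with Dirichlet boundary conditions. The data used there include the restrictions to $(\Omega'\setminus\ol\Omega)\times(0,T)$ of the solutions generated by all smooth sources compactly supported in this set. We call these the \emph{exterior data in $\Omega'$}.

\begin{Corollary}
Let $m_1,m_2\in\mathcal M$ agree outside $\Omega$ and have the same exterior data in $\Omega'$. Then $\mathcal S_1=\mathcal S_2$ for $U=\Omega_e$. In particular, if \eqref{eq:N} holds and $T>T_0$, then $c_1=c_2$ and $G_1=G_2$ for $t\le T-T_0$. If in addition $m_1\in\mathcal G$, then $G_1(x,t)=G_2(x,t)$ whenever $x\in\Omega$ and $t+2d(x,\Omega_e)<T$.
\end{Corollary}

\begin{proof}
Let $u_1$ solve $P_1u_1=f$ in $\R^n$, where $f\in C_c^\infty(\Omega_e\times(0,T))$. Let $\chi\in C_c^\infty(\Omega')$ equal $1$ near $\ol\Omega$. The function $g=P_1(\chi u_1)$ is smooth, vanishes near $t=0$, and has spatial support in a compact subset of $\Omega'\setminus\ol\Omega$. Let $v$ solve the Dirichlet problem $P_2v=g$ in $\Omega'$. By causality we may cut off $g$ arbitrarily close to $t=T$, so the hypothesis gives $v=\chi u_1$ outside $\ol\Omega$. Then $u_2=v+(1-\chi)u_1$ solves $P_2u_2=f$ in $\R^n$ and equals $u_1$ in $\Omega_e$.
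\end{proof}

If the exterior of $\Omega$ is not connected, the corollary applies after filling in the bounded components.

In the extended Maxwell model, see \cite[Section 5]{CHS}, the medium is given by a relaxation function
\[
\widetilde G(x,t)=\sum_{l=1}^{r}\beta_l(x)e^{t\alpha_l(x)},\qquad c=\widetilde G(\cdot,0),\qquad G=-\p_t\widetilde G .
\]

\begin{Corollary}
Under the hypotheses of Theorem \ref{thm:all}, two extended Maxwell media with $\mathcal S_1=\mathcal S_2$ have the same relaxation function for all $t\ge0$. The number of terms need not be known.
\end{Corollary}

\begin{proof}
By Theorem \ref{thm:all} the relaxation functions agree for $0\le t\le T-T_0$, and they are analytic in $t$.
\end{proof}

\appendix
\section{Proof of the Carleman estimate}

\begin{Lemma}\label{lem:linear}
Let $0<\mu\le k^2$ and $\Phi=kx_1+\mu x_1^2/2$. Let $O\subset\R^n$ be an open set in which $\mu|x_1|\le k/2$, and let $q\in C^\infty(O)$ be complex valued with $|q|\le k^2$ and $|\nabla q|\le k\mu/22$. Then, with an absolute constant $C$,
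\[
\mu^{1/2}\big(k\norm{e^\Phi v}+\norm{e^\Phi\nabla v}\big)\le C\norm{e^\Phi(-\Delta+q)v},\qquad v\in C_c^\infty(O).
\]
\end{Lemma}

\begin{proof}
Put $u=e^\Phi v$ and $\Phi'=k+\mu x_1\in[k/2,2k]$. Then $e^\Phi(-\Delta+q)v=(A_1+A_2)u$, where $A_1=-\Delta-\Phi'^2+\Re q$ is symmetric and $A_2=2\Phi'\p_1+\mu+i\Im q$ is skew-symmetric. Pairing $A_1u$ with $u$ gives
\begin{equation}\label{eq:gradient}
\norm{\nabla u}^2\le k^{-2}\norm{A_1u}^2+6k^2\norm u^2 .
\end{equation}
We have $[A_1,A_2]=-4\mu\p_1^2+4\mu\Phi'^2-2\Phi'\p_1(\Re q)-i[\Delta,\Im q]$. Therefore
\begin{align*}
\norm{(A_1+A_2)u}^2&\ge\norm{A_1u}^2+([A_1,A_2]u,u)\\
&\ge\norm{A_1u}^2+\mu k^2\norm u^2-\frac\mu{22}\big(5k^2\norm u^2+\norm{\nabla u}^2\big)\\
&\ge\tfrac12\norm{A_1u}^2+\tfrac12\mu k^2\norm u^2 .
\end{align*}
The claim follows from this and \eqref{eq:gradient}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:carleman}]
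Put $\mu=M(1+\Lambda^2/k)$. We choose first $M$ large, then $\delta$ small, and then $k$ large. In $D_\Lambda$ we have $|\lambda|\le2\Lambda$, and hence $\norm q_{C^1}\le4C_N\Lambda^2$. Since $k\mu^{1/2}\ge k^{1/2}\Lambda$, it is enough to prove \eqref{eq:carleman} with the factor $k\mu^{1/2}$. If $n\ge3$, we rotate so that $\phi=x_1$. Then Lemma \ref{lem:linear} applies in $B$, and $|\Phi-k\phi|\le C\mu\le CE(\Lambda)$.

Let $n=2$. After a rigid motion, $\phi=\Re z^2$. We use two weights, in which the critical point has been moved to opposite sides.

\textbf{Step 1 (The weight).} Put $\rho=(M\mu/k)^{1/2}\le1$ and $\br z=(\rho^2+|z|^2)^{1/2}$, and define
\begin{gather*}
\psi=\mu\,(\br z/\rho)^{1/4},\qquad\Theta_\pm=k\big(z^2+2\rho^2\log(\rho\pm z)\big),\\
\Phi_\pm=\Re\Theta_\pm+\psi,\qquad\Phi=\max(\Phi_+,\Phi_-).
\end{gather*}
Then $\Phi=\Phi_\pm$ where $\pm x_1\ge0$. Since $\rho\ge\max(k^{-1/2},\Lambda/k)$, we have $|\Phi-k\phi|\le C_M\mu\rho^{-1/4}\le C_M'E(\Lambda)$ in $B$.

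In the rest of the proof, constants are independent of $M$. We have
\[
M\le\psi\le k\br z^2/M,\qquad|\nabla^l\psi|\le C_l\psi\br z^{-l},\qquad\Delta\psi\ge\psi\br z^{-2}/16 .
\]
The function $\Theta_\pm'=2k(z^2\pm\rho z+\rho^2)/(z\pm\rho)$ has no zero or pole in the set $\{\pm x_1\ge-\br z/10\}$. By scaling, $|\Theta_\pm'|$ is comparable to $k\br z$ there.

\textbf{Step 2 (Local estimate).} Put $r(z)=\br z\psi(z)^{-1/3}$. We claim that
\begin{equation}\label{eq:local}
\big\|\psi^{1/2}e^\Phi\big(k|v|+\br z^{-1}|\nabla v|\big)\big\|\le C\norm{e^\Phi Lv}
\end{equation}
whenever $z_1\in\ol B$ and $v$ is supported in the disc $|z-z_1|<r(z_1)$. It suffices to prove this with $\Phi_\pm$ in place of $\Phi$, for each sign such that the disc meets $\{\pm x_1\ge0\}$. For such a sign and large $M$, the disc $|z-z_1|\le\br{z_1}/40$ lies in $\{\pm x_1\ge-\br z/10\}$.

Write $z=z_1+\br{z_1}y$, $k_1=k\br{z_1}^2$ and $\nu=\psi(z_1)$, so that $M\le\nu\le k_1/M$. In the variable $y$, the operator $\br{z_1}^2L$ has a potential whose $C^1$ norm is at most $C\br{z_1}^2\Lambda^2\le Ck_1\nu/M$. For $|y|\le\nu^{-1/3}$, Taylor's formula gives
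\[
\psi=\Re g(y)+a\nu|y|^2+O(1),
\]
where $g$ is a holomorphic quadratic polynomial with coefficients $O(\nu)$, and $a$ is comparable to $1$. Let $w$ be $(\Theta_\pm+g)/k_1$ minus its value at $y=0$. For large $M$, $w$ is a holomorphic coordinate on a disc of fixed radius, with uniform bounds for it and its inverse. Thus $a|y|^2=a'|w|^2+O(|y|^3)$, with $a'$ comparable to $1$.

Now $|w|^2=2(\Re w)^2-\Re(w^2)$. In the coordinate $\zeta=w-(a'\nu/k_1)w^2$, which satisfies the same uniform bounds, we therefore have
\[
\Phi_\pm=\mathrm{const}+k_1\Re\zeta+2a'\nu(\Re\zeta)^2+O(1),\qquad|y|\le\nu^{-1/3}.
\]
The conformal change of variables multiplies the Laplacian by a positive factor with uniform bounds. After division by this factor, the $C^1$ norm of the potential is still at most $Ck_1\nu/M$. For large $M$, Lemma \ref{lem:linear} applies with $(k_1,4a'\nu)$ in place of $(k,\mu)$. Returning to $z$ gives \eqref{eq:local}.

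\textbf{Step 3 (Summation).} Since $|\nabla r|\le CM^{-1/3}$, there are smooth functions $\chi_l$ supported in such discs, with bounded overlap, such that $\sum\chi_l^2=1$ in $B$, $|\nabla\chi_l|\le C/r$ and $|\nabla^2\chi_l|\le C/r^2$. Because $\psi^{1/3}\le k\br z^2$,
\[
|[L,\chi_l]v|\le C\psi^{1/3}\big(k|v|+\br z^{-1}|\nabla v|\big).
\]
For $v\in C_c^\infty(B)$, apply \eqref{eq:local} to each $\chi_lv$, square and sum. We have $\sum|\nabla(\chi_lv)|^2\ge|\nabla v|^2$ and $\psi^{1/3}\le M^{-1/6}\psi^{1/2}$, so the commutators are absorbed when $M$ is large. Thus \eqref{eq:local} holds for all $v\in C_c^\infty(B)$. Since $\psi\ge\mu$, this proves \eqref{eq:carleman}.
\end{proof}

\end{document}
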